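\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FO}{\mathrm{FO}^{2}}
\newcommand{\CT}{\mathrm{C}^{2}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ess}{\mathcal{E}}
\newcommand{\Aux}{\mathcal{A}}
\newcommand{\NEXP}{\mathsf{NEXPTIME}}

\title{Two-Variable Counting Logic with Arbitrarily Many\\
MSO-Constrained Trees and Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two-variable logic with counting, $\CT$, on structures that carry
any number of forests, each constrained by its own sentence of monadic
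second-order logic (MSO). The forests may be infinite and may share edges.
The $\CT$ sentence sees all of them, together with unrestricted unary and
binary predicates. We prove that satisfiability is decidable.
Consequently, $\CT$ with arbitrarily many successor relations is decidable
when each underlying countable order has to satisfy a given MSO sentence.
This covers well-orders and scattered orders, which Michaliszyn and
Witkowski left open, and for these the procedure is elementary.

The proof assembles an infinite model from a finite core, finitely many
branches called cables, and tree-shaped pieces whose existence is decided
by Rabin's theorem. Cables connect the elements to roots in all forests at
once, and the pieces protect the parity conditions on the remaining
branches. A switching argument rewires the core to bounded cutwidth
without creating a cycle in any forest.

The restriction to forests is sharp: admitting cycles of any one length
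makes the problem undecidable.
\end{abstract}

\section{Introduction}
We prove that Rabin's tree theorem can be combined with two-variable
counting logic \emph{any number of times on one domain}. An instance
consists of a sentence $\varphi$ of $\CT$ and a list of \emph{forest
constraints}. Each constraint names some binary predicates, requires their
edges to form a forest, and imposes an MSO sentence on that forest and the
unary predicates. The sentence $\varphi$ may use every predicate. It can
therefore force different forests to share edges, in equal or opposite
directions. Nothing is assumed about the size, degree or depth of the
forests.

Each ingredient is decidable alone: MSO on trees by
Rabin~\cite{rabin}, and $\CT$ by Gr\"adel, Otto and Rosen~\cite{gor} and
by Pacholski, Szwast and Tendera~\cite{pst}. Neither leaves much room.
One sentence with three variables can describe a grid using two successor
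relations, and two-variable logic becomes undecidable with transitive
closure or fixed points~\cite{gor2}. Our main theorem says that the
combination is safe as long as each MSO sentence sees a single forest.

\begin{theorem}\label{thm:main}
It is decidable whether a $\CT$ sentence and a finite list of forest
constraints have a common model. If they have one, they have a countable
one. The procedure is elementary when the quantifier rank of the MSO
sentences is bounded.
\end{theorem}

The motivating case is that of successor relations. Michaliszyn and
Witkowski~\cite{mw} decided satisfiability of two-variable logic without
counting, $\FO$, with arbitrarily many successors of linear orders of
unrestricted type. Their construction ends by arranging the successor
components densely, and they ask about scattered and well-founded orders,
where this step is impossible. Je\.z, Michaliszyn and
Witkowski~\cite{jmw} then decided the case of finite orders by a different
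method. We show that the order types can be prescribed by arbitrary MSO
sentences.

\begin{theorem}\label{thm:orders}
The following problem is decidable. Given a $\CT$ sentence $\varphi$ with
distinguished binary predicates $S_1,\dots,S_k$, and MSO sentences
$\psi_1,\dots,\psi_k$ over a linear order and the unary predicates, does
$\varphi$ have a countable model in which each $S_i$ is the successor
relation of a linear order satisfying $\psi_i$?

If each order is only required to be a well-order, scattered, finite, of
type $\omega$, or arbitrary, then the procedure is elementary and
countability can be dropped.
\end{theorem}

Countability is needed in the first statement, because the monadic theory
of all linear orders is undecidable~\cite{gs}. Acyclicity cannot be
relaxed either.

\begin{theorem}\label{thm:cycles}
Fix $\ell\geq3$. The problem of Theorem~\ref{thm:main} becomes undecidable
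if the constrained graphs may be disjoint unions of $\ell$-cycles and
isolated vertices, already for eight first-order constraints. If graphs of
treewidth two are allowed, two first-order constraints suffice.
\end{theorem}

\paragraph*{Cables and plugs.}
After a translation to automata, a model is a network of bounded degree
with $k$ overlapping forests, one in each \emph{colour}. In every colour,
each vertex must reach a root and each infinite branch must satisfy a
parity condition. The two demands pull against each other. Connecting
infinitely many vertices to a root takes infinitely many splices, and a
branch that crosses infinitely many splices may lose its parity condition.
A splice made for one colour also reroutes every other colour on the same
edge. Nor can we rely on matching the frequencies of types: the same
elements can spell $(aab)^\omega$ in one order and $(abb)^\omega$ in
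another.

We confine the repeated splicing to finitely many branches, the
\emph{cables}, whose parity conditions are controlled directly. Any other
branch that enters a newly attached piece is trapped there forever. The
pieces, called \emph{plugs}, are trees, so Rabin's theorem decides whether
they exist. The delicate point is the choice of cables. Marking one branch
refines the types and may force us to mark another, and we show that this
process stops.

\paragraph*{The finite core.}
MSO can demand that a set be finite without bounding its size, so the
finite part of a certificate needs a separate argument. We use one
operation on four edges that preserves acyclicity in all colours at once.
It first reshapes each forest into boundedly many long paths with shallow
subtrees, and then reduces the cutwidth of the whole core to a computable
bound.

\subsection{Related work}

\paragraph*{Successors and forests.}
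Finite satisfiability is $\NEXP$-complete for $\FO$ with two
successors~\cite{figueira} and for $\CT$ with two forests~\cite{cw,cgpw}.
General satisfiability of $\CT$ is decidable with one forest~\cite{cgpw}.
Kotek, \v Simkus, Veith and Zuleger~\cite{ksvz} allow many finite forests
in the description logic $\mathcal{ALCQIO}$, which cannot intersect
relations. The closest results are the two on arbitrarily many
successors~\cite{mw,jmw}. Theorem~\ref{thm:orders} contains both
decidability statements, but not their upper bounds,
$\mathsf{2\text{-}NEXPTIME}$ and $\mathsf{2\text{-}EXPSPACE}$.

\paragraph*{Monadic second-order constraints.}
Kotek, Veith and Zuleger~\cite{kvz} decide \emph{finite} satisfiability of
a $\CT$ sentence together with \emph{one} MSO sentence on a reduct of
bounded treewidth. Herrmann, Peth and Rudolph~\cite{hpr} add cardinality
constraints to MSO on a possibly infinite structure interpretable in a
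tree. We know of no earlier decidability result for $\CT$ with two
overlapping infinite trees under MSO constraints.

\paragraph*{Visible orders and fixed points.}
Our two-variable sentence sees edges but not the orders they generate.
Toru\'nczyk and Zeume~\cite{tz} decide $\FO$ with two visible linear
orders, and three give undecidability~\cite{kieronski}. Fixed points over
unrestricted relations are undecidable in the presence of converse,
counting and constants~\cite{bp}.

\paragraph*{Sources of the techniques.}
Star types, silent pairs and distinguishing colourings come from the
theory of $\CT$~\cite{ph}. Masks, rows, and the plan of a certificate with
a finite core are taken from~\cite{mw}. The passage from models to
matchings of local records in Section~\ref{sec:networks} is close to that
of~\cite{jmw}. Exchanging edges of equal type to remove cycles goes back
to~\cite{cw}. Moving repeated segments onto a few paths is familiar from
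proofs of Parikh's theorem, and we use the Steinitz lemma as it is used in
integer programming~\cite{ew}.

\paragraph*{Reading guide.}
Section~\ref{sec:prelim} defines constraints and networks, and
Section~\ref{sec:networks} reduces the former to the latter.
Sections~\ref{sec:certificate} and~\ref{sec:correctness} introduce the
certificates and prove them correct. Section~\ref{sec:width} treats finite
networks and needs only the preliminaries. Section~\ref{sec:decision}
proves the three theorems. The appendix gives the normal form.

\section{Preliminaries}\label{sec:prelim}
Signatures are finite and consist of unary and binary predicates. Equality
is available, domains are nonempty, and finite sets count as countable.
The logic $\CT$ has two variables and the quantifiers $\exists^{\geq c}$,
$\exists^{\leq c}$ and $\exists^{=c}$. A \emph{1-type} fixes all atoms on
one element, and a \emph{2-type} fixes all atoms on two distinct elements.

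\begin{definition}
The \emph{graph} of a set $\tau$ of binary predicates joins two distinct
elements if some predicate in $\tau$ holds between them in either
direction. A \emph{forest constraint} is a pair $(\tau,\psi)$, where
$\psi$ is an MSO sentence over $\tau$ and the unary predicates. It holds
in a structure if the graph of $\tau$ has no cycle and $\psi$ is true.
\end{definition}

\paragraph*{Normal form.}
A bounded infinite sequence of natural numbers is \emph{accepting} if the
largest number occurring infinitely often is even. Consider a sentence
\begin{equation}\label{eq:nf}
 \Phi=\forall x\forall y\,\alpha(x,y)\ \land\
      \bigwedge_{h=1}^{m}\forall x\,\exists^{=1}y\,F_h(x,y),
\end{equation}
with $\alpha$ quantifier-free and symmetric, together with maps
$\Omega_1,\dots,\Omega_k$ from 1-types to $\NN$, where $1\leq k\leq m$.
In a model, each predicate $F_h$ defines a function $f_h$. The model is
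\emph{accepting} if, for every $i\leq k$:
\begin{enumerate}[({A}1)]
\item every orbit $a,f_i(a),f_i^2(a),\dots$ reaches a fixed point;
\item the values of $\Omega_i$ are accepting on every sequence
$a_0,a_1,\dots$ of distinct elements with $f_i(a_{n+1})=a_n$.
\end{enumerate}

\begin{lemma}[Normal form]\label{lem:nf}
From a $\CT$ sentence and $k\geq1$ forest constraints one can compute
$\Phi$ and $\Omega_1,\dots,\Omega_k$ such that the input has a model on a
given domain if and only if $\Phi$ has an accepting model on that domain.
The computation is elementary for MSO sentences of bounded quantifier rank.
\end{lemma}

The proof is in Appendix~\ref{app:nf}. An elementary substructure of an
accepting model is accepting, so we consider only countable models.

\paragraph*{Star systems.}
The numbers $1,\dots,k$ are \emph{colours}. A \emph{mask} contains at most
one of the symbols $i^+,i^-$ for each colour $i$. A \emph{star system} has
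a finite set of \emph{sorts} with an involution $s\mapsto s^{-1}$ that has
no fixed points. Each sort $s$ has a mask $M(s)$, and $M(s^{-1})$ is
$M(s)$ with all signs reversed. The system also has a finite set of
\emph{star types}, some of which are declared \emph{unique}. A star type
has priorities $\Omega_1,\dots,\Omega_k\in\NN$ and a set of sorts, its
\emph{ports}. A port is an \emph{$i$-parent port} if its mask contains
$i^-$, and an \emph{$i$-child port} if it contains $i^+$. Each star type
has at most one $i$-parent port for every $i$.

\paragraph*{Networks.}
A \emph{network} is a countable set of vertices, each with a star type,
and a set of edges. An \emph{$s$-edge} joins a port $s$ of some vertex to a
port $s^{-1}$ of some vertex. Each port lies on at most one edge and is
\emph{open} if it lies on none. An edge whose masks mention $i$ is an
\emph{$i$-edge}. It joins an $i$-child port of its \emph{parent end} to the
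$i$-parent port of its \emph{child end}. These roles may differ between
colours.

The \emph{$i$-ascent} from a vertex follows $i$-edges from child to parent
for as long as possible. A network is \emph{well-founded} if all ascents
are finite. The $i$-edges then form a forest, and we use the words above,
below, descendant, chain and antichain with reference to it. Every vertex
is its own descendant. An $i$-ascent ends either at a vertex whose
$i$-parent port is open, or at an \emph{$i$-root}, a vertex with no
$i$-parent port. In the second case its first vertex is \emph{$i$-rooted}.
An \emph{$i$-branch} is an infinite descending path of $i$-edges.

\begin{definition}
A network is \emph{good} if it is well-founded and the priorities
$\Omega_i$ are accepting on every $i$-branch, for every $i$. A
\emph{solution} of a star system is a good network without open ports in
which every unique type occurs exactly once.
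\end{definition}

\section{From structures to networks}\label{sec:networks}
Networks have bounded degree, whereas the functions $f_h$ may have
unbounded in-degree. We first concentrate all large in-degrees on a
bounded set of elements.

Fix an accepting model of $\Phi$. For distinct $a,b$, there is an
\emph{arrow} $a\to b$ if $f_h(a)=b$ for some $h$. A pair, or its 2-type, is
\emph{silent} if it has no arrow in either direction. Put $B=2m+2$. Let $Z$
contain $B$ elements of each 1-type that has that many, and all elements of
the other 1-types. Put $C=Z\cup\bigcup_h f_h(Z)$. Then $|C|\leq(m+1)Bt$,
where $t$ is the number of 1-types.

For $i\leq k$, an element is \emph{$i$-flagged} if it lies on the
$f_i$-orbit of an element of $C$. An arrow $a\to b$ is \emph{movable} if
$a\notin C$, there is no arrow $b\to a$, and there is no $i\leq k$ such
that $a$ is $i$-flagged and $f_i(a)=b$.

\begin{lemma}\label{lem:move}
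The model can be changed so that it remains accepting and every movable
arrow ends in $C$.
\end{lemma}
\begin{proof}
Let $a\to b$ be movable with $b\notin C$. The set $Z$ has $B$ elements of
the 1-type of $b$. None has an arrow to $a$, since $a\notin C$, and $a$ has
at most $m$ arrows. We can therefore choose one of them, $z$, such that
$(a,z)$ is silent, with distinct choices for distinct arrows from $a$.
Exchange the 2-types of $(a,b)$ and $(a,z)$. No pair takes part in two
exchanges, so all can be made at once, and $\Phi$ remains true.

The $f_i$-orbits of elements of $C$ are unchanged, and so are the flags.
A new orbit that uses a changed value enters $Z$ and then follows an old
orbit. This gives (A1). A sequence as in (A2) meets $Z$ finitely often, so
one of its tails uses no changed value. This gives (A2).
\end{proof}

The \emph{skeleton} of the changed model joins two elements if there is an
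arrow between them that is not movable. An element $b$ has at most $m$
outgoing arrows. Any other neighbour of $b$ lies in $C$ or precedes $b$ on
one of the $k|C|$ orbits that define the flags. The skeleton thus has
degree at most $d=m+(k+1)|C|$. Give the elements $d^2+1$ \emph{shades} so
that distinct elements at distance at most two have different shades.

The \emph{profile} of $a$ consists of its 1-type, its flags, its shade, its
\emph{name} if $a\in C$, and its \emph{row}, which lists the 2-type of
$(a,c)$ for each $c\in C\setminus\{a\}$. A sort consists of a source
profile, a target profile of a different shade, and a 2-type with the
corresponding 1-types. Its inverse exchanges the endpoints. Its mask
contains $i^-$ if the 2-type contains $F_i(x,y)$, and $i^+$ if it contains
$F_i(y,x)$; we exclude 2-types containing both for some $i\leq k$. A star
type consists of a profile and a set of sorts with that source. It takes
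its priorities from its 1-type, and it is unique if it has a name. A row
entry at $c$ is \emph{remote} if no port has a target named $c$.

A set of such star types, over a nonempty set of names, is \emph{legal} if
the following hold.
\begin{enumerate}[({L}1)]
\item Each name belongs to exactly one star type. Row entries have the
correct 1-types at both ends, and the rows of any two named types agree on
their common pair. The ports of a star type have targets of distinct
shades.
\item All 1-types, and all 2-types in ports and rows, satisfy $\alpha$.
Any two 1-types of unnamed star types extend to a silent 2-type satisfying
$\alpha$.
\item No remote entry contains an atom $F_h(y,x)$. For each star type and
each $h$, the value of $f_h$ is given exactly once: by $F_h(x,x)$ in the
1-type, or by $F_h(x,y)$ in a port or a remote entry.
\item Named types carry all flags. In an $i$-flagged type, the value of
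$f_i$ is given by the 1-type or by a port with an $i$-flagged target.
\end{enumerate}
By (L3), a legal set is a star system.

\begin{proposition}\label{prop:reduction}
$\Phi$ has an accepting model if and only if some legal star system with at
most $(m+1)Bt$ names has a solution.
\end{proposition}
\begin{proof}
The skeleton of a model from Lemma~\ref{lem:move} is a solution of the
system formed by its star types. A remote entry is silent or describes a
movable arrow into $C$, which gives (L3). The definition of a movable arrow
gives (L4). For (L2), a 1-type occurring outside $C$ has $B$ realizations
in $Z$. Two such sets span $B^2>2Bm$ pairs, and one such set spans
$\binom B2>Bm$ pairs, so some pair is silent. The other conditions are
immediate.

Conversely, take a solution. The shades exclude loops and parallel edges.
Give an adjacent pair the 2-type recorded in its edge. Give a nonadjacent
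pair $(a,c)$, with $c$ named, the entry at $c$ in the row of $a$. Make all
other pairs silent using (L2). By (L1)--(L3), this defines a model of
$\Phi$.

An $f_i$-orbit follows the $i$-ascent to an $i$-root. That root is a fixed
point, or its image is named. In the latter case, (L4) shows that the
ascent from the image consists of flagged vertices and ends at a fixed
point. Thus (A1) holds. A sequence as in (A2) contains finitely many named
elements, so one of its tails is an $i$-branch and is accepting.
\end{proof}

\section{The finite certificate}\label{sec:certificate}
Fix a star system. A certificate describes a finite core and the ways in
which its open ports can be continued.

\subsection{Cables}
Let $\Lambda$ be a finite set of \emph{labels}. Each $\lambda\in\Lambda$
has a nonempty set $I_\lambda$ of colours and, for each $i\in I_\lambda$,
an even priority $\pi_{\lambda,i}$ of the system.

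A \emph{labelled sort} is a sort $s$ with a set of signed labels
$\lambda^+$ or $\lambda^-$ whose colour sets are pairwise disjoint. If it
carries $\lambda^+$, then $i^+\in M(s)$ for all $i\in I_\lambda$, and
likewise for $\lambda^-$. Inversion reverses the signs. A colour is
\emph{cabled} in a labelled sort, or on an edge, if it belongs to one of
its labels. Otherwise it is \emph{loose}.

A \emph{labelled type} is a star type with labelled ports such that, for
every $\lambda$:
\begin{itemize}
\item at most one port carries $\lambda^+$;
\item if a port carries $\lambda^-$, then some port carries $\lambda^+$,
and $\Omega_i\leq\pi_{\lambda,i}$ for all $i\in I_\lambda$.
\end{itemize}
The type \emph{starts} $\lambda$ if it has $\lambda^+$ but not $\lambda^-$.
It is \emph{ordinary} if it starts no label and its underlying type is not
unique. Networks of labelled types match labelled sorts. In a well-founded
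one, the vertices with a $\lambda^+$-port and the edges labelled $\lambda$
form disjoint descending paths, the \emph{$\lambda$-cables}. The
definitions give the following fact.
\begin{quote}
$(*)$\quad If an $i$-child port of an ordinary vertex carries $\lambda^+$
with $i\in I_\lambda$, then the vertex has an $i$-parent port, and that
port carries $\lambda^-$.
\end{quote}
In particular, once colour $i$ is loose on a descending $i$-path through
ordinary vertices, it stays loose.

\subsection{Plugs and certificate conditions}
Let $T$ be a set of ordinary labelled types, and let $\Sigma$ be the set of
their ports.

\begin{definition}
A \emph{plug} for $s\in\Sigma$ is a network with types in $T$ whose
underlying graph is a possibly infinite tree. It has a distinguished open
port $s^{-1}$, at a vertex $v$, and satisfies:
\begin{enumerate}[({P}1)]
\item it is good;
\item it has no infinite cable;
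\item if $i^+\in M(s)$ and $i$ is loose in $s$, then no $i$-descendant of
$v$ has an open $i$-child port.
\end{enumerate}
\end{definition}

For $s\in\Sigma$ with $i^-\in M(s)$, we define inductively when $s$ is
\emph{$i$-served}. It is $i$-served if $i$ is cabled in $s$. It is also
$i$-served if some type in $T$ has the port $s^{-1}$ and either has no
$i$-parent port or has an $i$-served one. Thus an ascent through $s$ can be
led to a root or a cable.

For $\lambda\in\Lambda$, let $G_\lambda$ be the directed multigraph whose
nodes are the sorts in $\Sigma$ carrying $\lambda^+$. Each type in $T$ with
ports $s^{-1}$ and $s'$, for nodes $s,s'$, gives an arc from $s$ to $s'$.

\begin{definition}
A \emph{certificate} is a triple $(\Lambda,T,K)$ satisfying the following
conditions.
\begin{enumerate}[({C}1)]
\item $\Sigma$ is closed under inversion, and every $s\in\Sigma$ has a plug.
\item Every $s\in\Sigma$ with $i^-\in M(s)$ is $i$-served.
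\item Each $G_\lambda$ is strongly connected. For each $i\in I_\lambda$, it
has an arc whose type has $\Omega_i=\pi_{\lambda,i}$. For each colour
$j\notin I_\lambda$, it has a node whose mask does not mention $j$.
\item The \emph{core} $K$ is a finite well-founded labelled network. Each
unique type underlies exactly one of its vertices, and its open ports have
sorts in $\Sigma$. Every label $\lambda$ is started by some vertex, and
every such vertex is $i$-rooted for all $i\in I_\lambda$.
\end{enumerate}
\end{definition}

The last part of (C3) lets a cable part company with all other colours.
This is what allows us to splice it without closing a cycle elsewhere.

\section{Certificates and solutions}\label{sec:correctness}
Section~\ref{sec:build} builds a solution from a certificate.
Sections~\ref{sec:choose} and~\ref{sec:extract} extract a certificate from
a solution, with a computable bound on the number of labels.

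\subsection{Building a solution}\label{sec:build}
Fix a certificate. We construct networks $K=N_0\subseteq N_1\subseteq\cdots$,
each obtained from the previous one by attaching a \emph{block} of fresh
vertices with types in $T$. All open ports therefore have sorts in
$\Sigma$. A \emph{string} is a finite path of fresh vertices. To
\emph{complete} a string is to attach a fresh plug to each of its ports
that is still open. A cable is \emph{main} if its first vertex starts its
label. If a main cable is finite, its last $\lambda^+$-port is open.

There are three operations.
\begin{enumerate}[({O}1)]
\item Attach a plug to an open port.
\item At an open $i$-parent port in which $i$ is loose, attach a string
witnessing that its sort is $i$-served, and complete the string.
\item At the open port $q$ that ends a main $\lambda$-cable, attach a string
that follows a walk in $G_\lambda$ using every arc. Optionally, join the
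last $\lambda^+$-port of the string to a prescribed open port $q'$ carrying
$\lambda^-$. Then complete the string.
\end{enumerate}
By (C3), the walk in (O3) can end at any required sort. A block has one or
two \emph{attaching edges}.

\begin{lemma}[Invariants]\label{lem:invariants}
Each $N_n$ is well-founded and has no infinite cable. Suppose an attaching
edge is an $i$-edge on which $i$ is loose, and its child end $v$ lies in
the new block. Then all $i$-descendants of $v$ lie in that block, at this
and all later stages.
\end{lemma}
\begin{proof}
A block is a tree, and an infinite path in it has a tail in one plug. Hence
blocks are good and have no infinite cable. Attaching a block by one edge
clearly preserves well-foundedness.

Consider a block attached at both $q$ and $q'$. If $j\notin I_\lambda$,
some edge on the path through the block from $q$ to $q'$ is not a $j$-edge,
because the walk visits every node of $G_\lambda$. So a $j$-ascent that
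enters the block never leaves it. If $j\in I_\lambda$, a $j$-ascent can
enter only at $q'$ and leave only at $q$. The vertex of $q$ lies on a main
cable and was already $j$-rooted, by (C4). Thus all ascents are finite.
A cable uses each attaching edge at most once, so an infinite cable would
have a tail in the block or in the previous network.

For the last claim, a descending $i$-path from $v$ remains loose in the
block, by $(*)$. It cannot cross a second attaching edge: in that situation
$i\notin I_\lambda$, and the previous paragraph applies. Strings have no
open ports, and (P3) applies in every plug that the path enters. So no
descendant of $v$ has an open $i$-child port, and none is added later.
\end{proof}

\begin{lemma}[Realization]\label{lem:realization}
If a star system has a certificate, it has a solution.
\end{lemma}
\begin{proof}
Any vertex $v$ can be made $i$-rooted in at most two steps. Suppose its
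$i$-ascent ends at an open port. If $i$ is loose there, apply (O2). The
ascent now reaches a root or crosses an edge of the new block on which $i$
is cabled. In the second case, by $(*)$, it continues along that cable to
an open port. We may thus assume that the ascent ends at an open port $q'$
carrying $\lambda^-$, with $i\in I_\lambda$. A main $\lambda$-cable exists
by (C4), and (O3) joins it to $q'$. Now $v$ is $i$-rooted, and it stays so.

Dovetail the following countably many tasks: close each port, root each
vertex in each colour, and apply (O3) to each main cable infinitely often.
The union of the resulting networks is well-founded and has no open ports.
Unique types occur only in $K$.

Consider an $i$-branch. It has a tail outside $K$, where all vertices are
ordinary. By $(*)$, either all edges of this tail carry one label $\lambda$
with $i\in I_\lambda$, or $i$ is eventually loose.

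In the first case the tail lies on a cable. That cable has a first vertex
by well-foundedness, and it is main because no port is open. Its priorities
after the first vertex are at most $\pi_{\lambda,i}$, and every string from
(O3) contributes this value. The branch is accepting.

In the second case, if the loose part of the branch ever passes into a
later block, it stays there by Lemma~\ref{lem:invariants}. It can pass to
earlier blocks only finitely often. Either way it has a tail in a single
block, and blocks are good. Erasing the labels gives a solution.
\end{proof}

\subsection{Choosing the cables}\label{sec:choose}
Fix a solution $N$. Two branches, of any colours, are equivalent if they
have a common tail. A \emph{track} is an equivalence class. We speak of the
edges of a track up to finitely many exceptions.

For a track $\rho$, let $I(\rho)$ be the set of colours $i$ such that
almost all edges of $\rho$ are $i$-edges. For such $i$, a tail of $\rho$ is
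an $i$-branch. Indeed, an edge that descends along $\rho$ cannot be
followed by one that ascends, since a vertex has only one $i$-parent port,
and the edges cannot all ascend. Let $\pi_{\rho,i}$ be the largest priority
$\Omega_i$ occurring infinitely often on $\rho$. It is even.

Distinct tracks with a common colour are different branches of one forest,
so they have vertex-disjoint tails. It follows that if $\rho\neq\rho'$,
then infinitely many edges of $\rho$ lie outside $\rho'$.

Suppose each track $\rho$ in a finite set is assigned a label with colours
$I(\rho)$ and priorities $\pi_{\rho,i}$. Several tracks may share a label.
To \emph{mark} the set, choose a tail of each $\rho$ that descends in every
$i\in I(\rho)$ and has priorities at most $\pi_{\rho,i}$. Choose tails with
a common colour to be vertex-disjoint, and put the labels on their edges.
The result is a labelled network. A different choice of tails changes only
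finitely many edges.

A set of $i$-edges is \emph{$i$-wide} if it contains an infinite antichain.
A labelled sort $s$ is $i$-wide if the set of $s$-edges is.

\begin{lemma}\label{lem:wide}
A set of $i$-edges that meets each of infinitely many tracks $\rho$ with
$i\in I(\rho)$ in infinitely many edges is $i$-wide.
\end{lemma}
\begin{proof}
Represent the tracks by $i$-branches starting at roots. Suppose we have a
finite antichain in the set and infinitely many of the branches avoid it.
Take two of these branches. On each, choose an edge of the set that is not
on the other and is not above the antichain. The two edges are
incomparable, so one of them is avoided by infinitely many of the remaining
branches. Add it to the antichain and repeat.
\end{proof}

The next lemma finds the tracks that have to become cables.

\begin{lemma}[Essential tracks]\label{lem:essential}
There is a finite set $\Ess$ of tracks with the following property. Mark
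each $\rho\in\Ess$ with the label $(I(\rho),\pi_\rho)$. Then, for every
colour $i$, every $i$-branch whose track is not in $\Ess$ has infinitely
many edges of some $i$-wide labelled sort.
\end{lemma}
\begin{proof}
Otherwise there are distinct tracks $\rho_1,\rho_2,\dots$ and colours
$i_n\in I(\rho_n)$ such that at \emph{stage $n$}, when
$\rho_1,\dots,\rho_{n-1}$ are marked, no labelled sort occurring infinitely
often on $\rho_n$ is $i_n$-wide. The \emph{weight} of a labelled sort is
its number of labels, which is at most $k$. Among the sorts occurring
infinitely often on $\rho_n$ at stage $n$, let $s_n$ have least weight
$w_n$. Put $w=\liminf w_n$, and choose $n_0$ with $w_n\geq w$ for all
$n\geq n_0$.

For $n\geq n_0$, marking $\rho_n$ gives almost all its edges weight greater
than $w$, and changes only finitely many other edges. So from stage $n_0$
on, each sort of weight $w$ gains only finitely many edges per stage.

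There are finitely many labelled sorts. Hence infinitely many $n\geq n_0$
have $w_n=w$ and the same pair $(s_n,i_n)=(s,i)$. Let $E$ be the set of
$s$-edges at the first of these stages. It is not $i$-wide. Yet it contains
infinitely many edges of $\rho_n$ for each of these $n$, contrary to
Lemma~\ref{lem:wide}.
\end{proof}

We have no bound on $|\Ess|$, so tracks must share labels. Call two tracks
in $\Ess$ \emph{adjacent} if they have the same label $\lambda$ and some
labelled sort carrying $\lambda^+$ occurs infinitely often on both. Give
each connected component of this relation its own label, and call the
resulting marked network $N_\varnothing$. Tracks with a common label on
which a given sort recurs lie in one component. So the old labelled sort of
an edge determines the new one, apart from finitely many edges. Therefore
Lemma~\ref{lem:essential} also holds in $N_\varnothing$, and adjacent tracks
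still share a recurring sort.

For each colour $i$ and each $i$-wide sort $s$ of $N_\varnothing$, fix an
infinite antichain $W_{s,i}$ of $s$-edges. If it meets only finitely many
trees of colour $i$, K\"onig's lemma gives an $i$-branch, starting at a
root, each of whose vertices has infinitely many members of $W_{s,i}$ below
it. No member lies on this branch, since $W_{s,i}$ is an antichain. Call
its track the \emph{spine} of $W_{s,i}$. Let $\Aux$ be the set of spines
outside $\Ess$. These are the \emph{auxiliary} tracks, and each receives a
new label of its own.

Let $\Lambda$ consist of the labels of $\Ess$ and $\Aux$. If the system has
$D$ sorts and $r$ priorities, then $L$ labels give at most $D(L+1)^k$
labelled sorts. Putting $L_0=(r+1)^k$ and $L_1=L_0D(L_0+1)^k$, we obtain
\begin{equation}\label{eq:labels}
 |\Lambda|\leq L_1+kD(L_1+1)^k.
\end{equation}

\subsection{From a solution to a certificate}\label{sec:extract}
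Marking $\Aux$ could destroy the property in Lemma~\ref{lem:essential}. We
avoid this by making auxiliary labels optional. Fix tails for all of
$\Ess\cup\Aux$. For $O\subseteq\Aux$, let $N_O$ be $N$ with $\Ess\cup O$
marked. Let $T$ be the set of labelled types occurring infinitely often in
at least one $N_O$. They are ordinary. Then $\Sigma$ consists of the sorts
occurring infinitely often in some $N_O$, so it is closed under inversion.

Let $X$ be the finite set of vertices whose type in some $N_O$ is not in
$T$. It contains the vertices of unique type and the first vertices of the
marked tails. Let $X^\uparrow$ be the finite set of all vertices on ascents
from $X$, including $X$ itself. A vertex outside $X^\uparrow$ has no
descendant in $X$, in any colour. Let $K$ be the restriction of $N_\Aux$ to
$X^\uparrow$.

\begin{lemma}[Extraction]\label{lem:extraction}
The triple $(\Lambda,T,K)$ is a certificate.
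\end{lemma}
\begin{proof}
\emph{Condition (C1).} Given $s\in\Sigma$, choose a network $N_O$ and a
vertex $v\notin X^\uparrow$ with a port $s^{-1}$ in it. Let $J$ be the set
of colours $i$ that are loose in $s$ and have $i^+\in M(s)$. The vertices
of the plug are the trivial path at $v$ and the finite paths from $v$ that
descend in a single colour of $J$. Each has the type of its last vertex,
which belongs to $T$. Join each path to its one-edge extensions by the
corresponding ports. This is a tree in which the port $s^{-1}$ of the
trivial path is open, and (P3) holds by construction. Ascents and branches
project to ascents and branches of $N$, which gives (P1).

Suppose the plug has an infinite cable. By (P1) it is infinite in the
descending direction, so it eventually moves away from the trivial path.
As $J$ is finite, it determines an $i$-branch of $N$ from $v$, for some
$i\in J$, that has a common tail with a marked track $\rho$. Thus
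$i\in I(\rho)$, and $v$ lies on the marked tail of $\rho$ or on the
$i$-ascent from its first vertex. Since $v\notin X^\uparrow$, it lies on
the marked tail after the first vertex. Then $i$ is cabled in its
$i$-parent port $s^{-1}$, a contradiction. This proves (P2).

\emph{Condition (C2).} Fix $i$. We use the following consequence of the
definition. Suppose an ascent in some $N_O$ leaves a vertex by a port $s$
and then avoids $X$ until it reaches a root or leaves by an $i$-served
port. Then $s$ is $i$-served.

Let $s\in\Sigma$ have $i^-\in M(s)$ with $i$ loose. Let $O$ be the set of
auxiliary tracks whose labels occur in $s$. Then $s$ occurs infinitely
often in $N_O$. We use induction on $|O|$.

First let $O=\varnothing$ and let $s$ be $i$-wide. If $W_{s,i}$ meets
infinitely many trees of colour $i$, one of them avoids $X$, and an ascent
in it reaches a root. Otherwise let $\rho$ be the spine of $W_{s,i}$, and
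work in $N_{\{\rho\}\cap\Aux}$. The members of $W_{s,i}$ lie off $\rho$, so
they are still $s$-edges. Choose a vertex $u\notin X^\uparrow$ on the
marked tail of $\rho$ and a member of $W_{s,i}$ below $u$. The ascent from
that member avoids $X$ up to $u$, and it leaves $u$ by a port in which $i$
is cabled.

Next let $O=\varnothing$ and let $s$ not be $i$-wide. By Ramsey's theorem,
infinitely many $s$-edges lie on one $i$-branch. Its track is not in
$\Ess$, since $i$ is loose in $s$. By Lemma~\ref{lem:essential}, the branch
has infinitely many edges of an $i$-wide sort, whose $i$-parent ports we
have just shown to be $i$-served. Sufficiently far down the branch, the
ascent from an $s$-edge reaches such a port while avoiding $X$.

Finally let $\rho\in O$. Then $i\notin I(\rho)$. Choose an edge of the
marked tail of $\rho$ that is not an $i$-edge and after which $\rho$ avoids
$X$, and choose an $s$-edge of $\rho$ beyond it. The ascent from the latter
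is finite and cannot cross the former. So it reaches a root on $\rho$, or
it leaves the marked tail of $\rho$. In the second case it leaves by a port
in $\Sigma$ whose auxiliary labels come from $O\setminus\{\rho\}$. That
port is $i$-served by induction.

\emph{Condition (C3).} For a track $\rho\in\Ess\cup O$ with label
$\lambda$, let $\Sigma(\rho,O)$ be the set of sorts carrying $\lambda^+$
that occur infinitely often on $\rho$ in $N_O$. These sets cover the nodes
of $G_\lambda$. Each lies in one strongly connected component, because a
tail of $\rho$ traces a walk in $G_\lambda$.

If $\rho'\in O\setminus\{\rho\}$, infinitely many edges of $\rho$ lie
outside $\rho'$. Hence $\Sigma(\rho,O)$ meets
$\Sigma(\rho,O\setminus\{\rho'\})$. By induction, all sets $\Sigma(\rho,O)$
for a fixed $\rho$ lie in one component. An auxiliary label has only one
track. The tracks of any other label are connected by adjacency, and the
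sets $\Sigma(\rho,\varnothing)$ of adjacent tracks meet. So $G_\lambda$ is
strongly connected. The required arcs and nodes occur on any one track with
label $\lambda$, by the definitions of $\pi_{\rho,i}$ and $I(\rho)$.

\emph{Condition (C4).} An open port of $K$ is matched in $N_\Aux$ to a
vertex outside $X$, so its sort is in $\Sigma$. All vertices that have a
unique type or start a label lie in $X$, and their ascents lie in $K$.
\end{proof}

\section{Cores of bounded width}\label{sec:width}
In this section networks are finite. A network has \emph{cutwidth} at most
$w$ if its vertices can be listed so that at most $w$ edges join any prefix
to the rest.

Suppose the edges are divided into \emph{kinds}, all edges of one kind being
$s$-edges for the same sort $s$. Their $s$-ports are the \emph{tails} of
that kind, and their $s^{-1}$-ports are its \emph{heads}. A \emph{rewiring}
keeps the vertices and open ports, and matches the tails of each kind with
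the heads of the same kind in any way. To \emph{switch} two edges of one
kind is to exchange their heads. In each of their colours, this joins the
parent end of either edge to the child end of the other.

\begin{proposition}[Bounded width]\label{prop:width}
From $k$ and $D$ one can compute, in elementary time, a number $w$ such
that every finite well-founded network with at most $D$ kinds has a
well-founded rewiring of cutwidth at most $w$.
\end{proposition}

\subsection{Switching four edges}
A sequence of edges of one kind is \emph{homogeneous} if, in each colour of
that kind, it is an antichain, a chain listed downwards, or a chain listed
upwards. Its \emph{pattern} is the set of colours in which it is a chain.
Put $n=3(k+1)^2$. Ramsey's theorem for pairs, with $3^k$ classes, gives an
elementary bound $R$ such that any $R$ edges of one kind contain a
homogeneous sequence of length $n$.

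\begin{lemma}[Switching]\label{lem:switch}
Let $E$ and $E'$ be disjoint homogeneous sequences of length $n$ in a
well-founded network, with the same kind and pattern. There are
$e_1,e_2,e_3$, occurring in $E$ in this order, and $e'\in E'$ such that
switching $e_1$ with $e_3$ and $e_2$ with $e'$ gives a well-founded network.
\end{lemma}
\begin{proof}
Call a colour of the kind \emph{flat} if it is not in the pattern. In a
flat colour, at most one edge of $E'$ is above a given $e\in E$. So among
$k+1$ fixed edges of $E'$, at least one is above $e$ in no flat colour.
Hence some $e'\in E'$ has this property for at least $3k+3$ edges $e\in E$.
Discard those that are above $e'$ in some flat colour. There are at most
$k$ of them, so at least $2k+3$ remain.

In each colour of the pattern, the edges of $E$ above $e'$ form a prefix or
a suffix of $E$. These boundaries split the remaining edges into at most
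$k+1$ intervals. Choose $e_1,e_2,e_3$ in one interval.

In a flat colour, the four edges are pairwise incomparable. The ascents
from their parent ends use none of them, so the switches create no cycle.

In a colour of the pattern, assume by symmetry that $e_1$ is above $e_2$
and $e_2$ is above $e_3$. For $j=1,2$, let $B_j$ be the subtree of vertices
below $e_j$ and not below $e_{j+1}$. The edge $e'$ is below all three edges
or below none, so it lies in neither subtree. The switches cut out $B_1$
and $B_2$, close the gap, and insert $B_2$ followed by $B_1$ into $e'$. The
result is again a forest. Other colours are unaffected.
\end{proof}

\subsection{Chains and antichains}
Lemma~\ref{lem:switch} needs equal patterns. We now refine the kinds so
that a kind determines its pattern, even after further rewiring.

\begin{lemma}\label{lem:shape}
Fix a colour $i$. A well-founded network with $D\geq1$ kinds has a
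well-founded rewiring whose edges can be divided into at most
$D^2(2^k+R+1)$ finer kinds with the following property. In every
well-founded rewiring with respect to the finer kinds, each kind of
$i$-edges is a chain or an antichain in colour $i$.
\end{lemma}
\begin{proof}
Choose a well-founded rewiring and a partition of its vertices into
descending $i$-paths that together maximize $\sum_P|P|^2$, where $|P|$
counts vertices. Call a path of the partition \emph{long} if $|P|>DR$. A
long path contains a homogeneous sequence of length $n$.

There are at most $D2^k$ long paths. Otherwise two of them, with
$|P|\geq|Q|$, contain sequences $E'\subseteq P$ and $E\subseteq Q$ of the
same kind and pattern. Apply Lemma~\ref{lem:switch}. The three edges in $E$
divide $Q$ into nonempty paths $Q_0Q_1Q_2Q_3$, and $e'$ divides $P$ into
$P_0P_1$. After the switches we have the paths $P_0Q_2Q_1P_1$ and $Q_0Q_3$,
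and the sum of squares has increased.

Next suppose the first vertex of a path $Q$ is a child of a vertex $v$ on a
path $P$. Write $P=P_0P_1$, with $P_0$ ending at $v$. Replacing $P,Q$ by
$P_0Q,P_1$ changes the sum by $2|P_0|(|Q|-|P_1|)$, so $|Q|\leq|P_1|<|P|$.
By induction on $|P|$, any descending $i$-path starting in $P$ has at most
$|P|$ vertices and meets only $P$ and shorter paths.

Tag each $i$-edge as follows. If its child end lies on a long path $P$, the
tag is $P$. Otherwise the tag is the largest number of vertices on a
descending $i$-path from the child end, which is at most $DR$. Refine the
kinds by these tags. Ports keep their tags under any further rewiring.

Each vertex has at most one $i$-child port tagged $P$, and exactly one
vertex has such a port without an $i$-parent port tagged $P$. In a
well-founded rewiring, the edges tagged $P$ therefore form a single path.
If the $i$-parent port of a vertex has a numerical tag, then all its
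matched $i$-child ports have smaller numerical tags. Edges with equal
numerical tags therefore form an antichain.
\end{proof}

\subsection{Ordering the vertices}
We use the Steinitz lemma in the form of~\cite{steinitz}: finitely many
vectors in $\mathbb R^d$ of norm at most $1$ that sum to zero can be
ordered so that all partial sums have norm at most $d$. This holds for any
norm.

\begin{proof}[Proof of Proposition~\ref{prop:width}]
Apply Lemma~\ref{lem:shape} to the colours in turn. Later refinements and
rewirings preserve the property obtained for earlier colours. We reach a
network with at most $D^*=((2^k+R+1)D)^{2^k}$ kinds. In each of its
well-founded rewirings, any two homogeneous sequences of length $n$ and of
the same kind have the same pattern.

Associate with each vertex the vector that records, for each kind, its
number of tails minus its number of heads. The entries lie in $\{-1,0,1\}$
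and the vectors sum to zero. List the vertices so that all partial sums
have maximum norm at most $D^*$. The \emph{length} of an edge is the
distance between its ends in this list. Choose a well-founded rewiring of
least total length.

Fix a prefix and a kind. Call an edge \emph{forward} if only its tail is in
the prefix, and \emph{backward} if only its head is. The two numbers of
such edges differ by at most $D^*$. Suppose both are at least $R$. Apply
Lemma~\ref{lem:switch} to homogeneous sequences $E$ of forward edges and
$E'$ of backward edges. Switching the two forward edges $e_1,e_3$ preserves
the total length. Switching $e_2$ with $e'$ replaces two edges across the
cut by one edge on each side, and strictly decreases it. This contradicts
minimality. Hence the cutwidth is at most $w=D^*(2R+D^*)$.
\end{proof}

\section{Decision procedures and consequences}\label{sec:decision}
\subsection{Satisfiability}
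We use the decidability of MSO on labelled trees of bounded degree, and
hence on finite words~\cite{rabin}. The usual translation to automata takes
elementary time for sentences of bounded quantifier rank.

\begin{proposition}\label{prop:systems}
It is decidable in elementary time whether a star system has a solution.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:realization} and~\ref{lem:extraction}, it suffices to
look for a certificate satisfying~\eqref{eq:labels}. Enumerate $\Lambda$
and $T$. Conditions (C2) and (C3) concern explicit finite graphs. For (C1),
address each vertex of a plug by the sequence of ports that leads to it
from the distinguished vertex. A plug is then a labelled tree of bounded
degree, and (P1)--(P3) are expressed by an MSO sentence of fixed quantifier
rank.

It remains to decide whether a core satisfying (C4) exists. Given one, let
the kind of an edge consist of its labelled sorts and the set of colours
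$i$ such that it is an $i$-edge with an $i$-rooted parent end. A
well-founded rewiring preserves (C4). Indeed, it keeps the types and open
ports. A previously $i$-rooted vertex is an $i$-root or again has a
previously $i$-rooted parent, so it remains $i$-rooted. By
Proposition~\ref{prop:width}, we may assume that the core has cutwidth at
most a computable $w$.

Describe such a core by a word with one letter per vertex. Each edge other
than a loop occupies one of $w$ registers between its two ends. The letter
of a vertex records its type, its open ports, its loops, and which of its
ports occupy or release which registers. Correctness of this description
and condition (C4) are expressed by an MSO sentence of fixed quantifier
rank. All alphabets and sentences have elementary size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:nf}, enumerate the legal systems of
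Proposition~\ref{prop:reduction}, and test each by
Proposition~\ref{prop:systems}. Their number and size are elementary in
$\Phi$ and the priorities. A solution is countable and gives a model on its
own vertex set.
\end{proof}

Finite satisfiability is a special case. One further constraint can say
that a fresh predicate is a finite path through the whole domain.

\subsection{Successors of linear orders}
\begin{proof}[Proof of Theorem~\ref{thm:orders}]
We hang the successor components on an auxiliary tree that records their
order. Introduce a unary predicate $U$ and binary predicates
$E_0,E_1,A_1,\dots,A_k$. Relativize $\varphi$ to $U$ and require $U$ to be
nonempty. The $i$th constraint uses the predicates $S_i,A_i,E_0,E_1$ and
the unary ones. Its MSO sentence says:
\begin{enumerate}[(i)]
\item $E_0,E_1$ are the child relations of a full infinite binary tree whose
nodes are the elements outside $U$;
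\item $S_i$ is a relation on $U$ whose components are directed paths,
possibly infinite or consisting of one vertex;
\item $A_i$ is a bijection from a set of tree nodes onto a set containing
exactly one element of each component;
\item order each component along $S_i$, and order different components by
the infix order of their tree nodes; then the resulting order on $U$ has
successor relation $S_i$ and satisfies $\psi_i$.
\end{enumerate}
All of this is MSO-expressible, and the quantifier rank grows by at most a
constant. A model of the constraints gives the required countable model on
$U$.

Conversely, in a countable linear order the successor components are
intervals. They form a countable linear order, which embeds in the infix
order of the binary tree because the latter is isomorphic to $\QQ$. Attach
each component to its node by one $A_i$-edge. The graph of
$\{S_i,A_i,E_0,E_1\}$ is then a tree. Now apply Theorem~\ref{thm:main}.

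Each of the listed classes of countable orders is defined by a fixed MSO
sentence, which gives the elementary bound. If a model with such orders is
uncountable, take a countable elementary substructure of its expansion by
the orders. This preserves $\varphi$ and the successor relations, and
suborders of well-orders or scattered orders are again such.
\end{proof}

\subsection{Constraints with cycles}
\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
We reduce from the undecidable problem of tiling $\ZZ^2$, or equivalently
$\NN^2$, by a finite set of dominoes~\cite{berger}. For $c\in(\ZZ/2)^2$,
use binary predicates $H_c,V_c,P_c$. The $\CT$ sentence says that there are
\emph{grid points}, each with one domino and one class $c$. A point of
class $c$ has exactly one $H_c$-successor, a grid point of class $c+(1,0)$,
and exactly one $V_c$-successor, a grid point of class $c+(0,1)$. The
dominoes match along these edges.

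For each $c$, add a constraint on $\{H_c,V_{c+(1,0)},P_c\}$. It says that
whenever $H_c(x,y)$ and $V_{c+(1,0)}(y,z)$ hold, $z$ is the only element
reached from $x$ by a $P_c$-walk of length $\ell-2$. Add the symmetric
constraint on $\{V_c,H_{c+(0,1)},P_c\}$. Together these make horizontal and
vertical moves commute, so every model yields a tiling of $\NN^2$.

Conversely, take a tiling of $\ZZ^2$. Join each point $(a,b)$ of class $c$
to $(a+1,b+1)$ by a $P_c$-path of length $\ell-2$ with fresh inner
vertices. Each of the eight graphs is a disjoint union of $\ell$-cycles and
isolated vertices.

For the second statement, omit the $P_c$. For $b\in\{0,1\}$, use one
constraint on all $H_c$ together with $V_{(0,b)}$ and $V_{(1,b)}$, saying
that horizontal moves commute with these vertical moves. On $\ZZ^2$, its
graph is a disjoint union of ladders and has treewidth two.
\end{proof}

\section{Conclusion}
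For successor relations, the type of the hidden orders does not affect
decidability, provided that they are countable and described in MSO. The
same holds for any number of overlapping forests under MSO constraints. The
boundary lies at cycles. Among graph classes closed under subgraphs and
countable disjoint unions, every class other than a class of forests leads
to undecidability.

Two questions remain. What is the exact complexity for well-orders,
scattered orders and orders of type $\omega$? Our bound is elementary but
far above the $\NEXP$ lower bound inherited from $\FO$. And can a single
constraint of larger treewidth be added to the forests on infinite
structures? Theorem~\ref{thm:cycles} rules out two. With one, an edge of a
tree decomposition may be crossed several times by the same forest, which
our cables and switches do not handle.

\appendix
\section{The normal form}\label{app:nf}
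We prove Lemma~\ref{lem:nf}.

\paragraph*{Automata.}
We use the following theorem of Walukiewicz~\cite{wal}. Consider rooted
unordered trees of arbitrary branching, labelled from a finite alphabet.
From an MSO sentence about such trees one can compute a finite set $Q$ of
states with priorities, an initial state, and finitely many transitions
$(q,a,(q_1,\dots,q_n),Q')$ with $Q'\subseteq Q$. A tree satisfies the
sentence if and only if its nodes can be given states such that:
\begin{itemize}
\item the root has the initial state;
\item each node, with state $q$ and letter $a$, has a transition
$(q,a,(q_1,\dots,q_n),Q')$ such that $n$ distinct children have states
$q_1,\dots,q_n$ and all other children have states in $Q'$;
\item the priorities on every infinite branch are accepting.
\end{itemize}
The translation is elementary for sentences of bounded quantifier rank.

\paragraph*{Removing the constraints.}
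Let $(\tau_i,\psi_i)$ be the $i$th constraint. If the graph of $\tau_i$ is a
forest, choose a root in each component. Let $f_i$ fix the roots and send
every other element to its parent. Add a top node above the roots, with a
special letter. The letter of an element $a$ records its unary predicates
and the $\tau_i$-atoms on $(a,a)$, $(a,f_i(a))$ and $(f_i(a),a)$. The
predicates in $\tau_i$ are definable in this labelled tree, so $\psi_i$
translates to an MSO sentence about it, and then to an automaton.

Introduce the predicate $F_i$ and unary predicates for letters and states.
Add $\CT$ conjuncts saying that $F_i$ is a total function, that two distinct
elements are adjacent in the graph of $\tau_i$ exactly when $F_i$ relates
them in some direction, and that the letters are correct. Also require each
element to have one state and to fit a transition. This only compares the
number of its children in each state with constants. A similar condition on
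the fixed points of $f_i$ handles the top node. Let $\Omega_i$ be the
priority of the state.

In a model of these conjuncts, (A1) makes the graph of $\tau_i$ a forest
with parent function $f_i$, and (A2) says that the run is accepting.
Conversely, every structure satisfying the constraint expands to such a
model.

\paragraph*{Removing the quantifiers.}
Write all quantifiers using $\exists^{\geq c}$ with $c\geq1$, and work from
the inside out. Replace a subformula $\exists^{\geq c}y\,\theta(x,y)$, with
$\theta$ quantifier-free, by a fresh atom $U(x)$. Introduce predicates
$G_1,\dots,G_c$, required to be total functions, and add the universal
clauses
\begin{align*}
 U(x)\land G_j(x,y)&\to\theta(x,y)\land\bigwedge_{l\neq j}\neg G_l(x,y)
   \qquad(1\leq j\leq c),\\
 \neg U(x)\land\theta(x,y)&\to\bigvee_{j<c}G_j(x,y).
\end{align*}
They force $U(x)\leftrightarrow\exists^{\geq c}y\,\theta(x,y)$, and suitable
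functions exist whenever this equivalence holds. Quantifiers over $x$ are
treated symmetrically. At the end, assert the remaining quantifier-free
formula universally. Let $\alpha$ be the conjunction of all universal
matrices and their copies with $x$ and $y$ exchanged. Listing the new
function predicates after $F_1,\dots,F_k$ gives~\eqref{eq:nf}. No step
changes the domain.

\end{document}
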